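# A short direct proof of partial regularity for doubly nonlinear parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hynd proved that weak solutions of $\partial_t D\psi(v)=\operatorname{div}DF(Dv)$ have Hölder continuous gradient outside a closed set of parabolic dimension less than $n+2$. We give a short, self-contained proof from two elementary inequalities. It uses no blow-up, no compactness theorem for solutions and no fractional derivatives. It also gives every Hölder exponent below $1$ and lowers the dimension bound to $n$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n\times\mathbb R$ be open. Let $\psi\in C^2(\mathbb R^m)$ and $F\in C^2(\mathbb R^{m\times n})$ satisfy
$$
\lambda I\le D^2\psi\le\Lambda I,\qquad \lambda I\le D^2F\le \Lambda I \tag{1}
$$
for some $0<\lambda\le\Lambda$. A map $v:\Omega\to\mathbb R^m$ is a *weak solution* of
$$
\partial_t\big(D\psi(v)\big)=\operatorname{div}DF(Dv) \tag{2}
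$$
if $v,Dv,v_t\in L^2_{\rm loc}(\Omega)$ and (2) holds in distributions. Here $Dv$ is the spatial gradient.

For points $z=(x,t)$ we use the parabolic metric $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Its balls are the cylinders $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. Hölder continuity refers to $d$, and parabolic Hausdorff measure is
$$
\mathcal P^s(S)=\lim_{\delta\to0}\ \inf\Big\{\sum_i r_i^s:\ S\subset\bigcup_i Q_{r_i}(z_i),\ r_i\le\delta\Big\}.
$$

### Known results

Hynd [8, Theorems 1 and 2] proved that $Dv$ is locally Hölder continuous outside a relatively closed set $\Sigma$ of Lebesgue measure zero, and that
$$
\mathcal P^{n+2-2\beta}(\Sigma)=0\quad\text{for some }\beta\in(0,1).
$$
His proof allows $\beta<\min\{\frac14,\frac1{n+2}\}$. I know of no other proof, and no better bound, under the general hypothesis (1).

For $\psi(w)=\frac12|w|^2$, partial regularity is due to Campanato [4], and $\mathcal P^{n-\delta}(\Sigma)=0$ is known for some $\delta>0$; see Duzaar and Mingione [6]. The substitution $w=D\psi(v)$ does not reduce (2) to their theory, because it can destroy the required monotonicity [8, §1].

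### What is new

**Theorem 1.** *Assume (1) and let $v$ be a weak solution of (2). There is a relatively closed set $\Sigma\subset\Omega$ such that*

1. *$v$ and $Dv$ are locally $\alpha$-Hölder continuous in $\Omega\setminus\Sigma$ for every $\alpha\in(0,1)$;*
2. *$\mathcal P^s(\Sigma)=0$ for every $s>n$. In particular, $\Sigma$ has Lebesgue measure zero.*

This contains both of Hynd's theorems, with **every** $\beta\in(0,1)$. His structural hypotheses are equivalent to (1). His definition of weak solution is ours with the additional requirement $v\in L^\infty_{\rm loc}H^1_{\rm loc}$. His cylinders have half the height of ours, which does not change the null sets of $\mathcal P^s$.

The proof in [8] establishes two energy identities, one of them through subdifferential calculus. It then proves a strong compactness theorem for sequences of solutions and obtains decay by blow-up. The dimension bound further needs higher integrability of $Dv$, a fractional time derivative estimate, a fractional Poincaré inequality and fine properties of fractional Sobolev functions.

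We need none of these steps. The idea is to use the equation in *nondivergence* form. A Caccioppoli inequality (Lemma 2) controls $v_t$ and $D^2v$ in $L^2$. Freezing the coefficients then produces an error that is small in $L^1$, by Cauchy–Schwarz. Mollifying in space alone shows that smallness in $L^1$ suffices for decay (Lemma 3). The same linear lemma bounds the oscillation of $Dv$ by $v_t$ and $D^2v$, which gives the dimension estimate.

The only outside tools are basic Sobolev calculus (the chain rule, difference quotients, mollification, and the Poincaré and Sobolev inequalities) and Vitali's covering lemma. The proof of Theorem 1 occupies Sections 2–4. Section 5 is an optional complement showing that Gehring's lemma improves the bound to $\mathcal P^{n-\delta}(\Sigma)=0$, as for quadratic $\psi$.

**Credit.** Lemma 2 is essentially [8, Lemmas 3.3 and 4.8]. We prove it directly, using Nirenberg's difference quotients for the spatial part. Smoothing is a classical device in regularity theory [1, 9]. A different direct linearisation, for elliptic problems and based on $L^p$ theory, appears in [2]. The iteration and covering arguments are standard, and the passage from mean oscillation to Hölder continuity is that of Campanato and Da Prato [3, 5].

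### Notation

Constants $C$ depend only on $n,m,\lambda,\Lambda$, and subscripts indicate further dependence. We write $(f)_{z,r}$ for the mean of $f$ over $Q_r(z)$ and omit $z$ when it is fixed. Put
$$
[f]_r=\big(|f|^2\big)_r^{1/2},\qquad \operatorname{osc}_r f=[f-(f)_r]_r=\min_c\,[f-c]_r,\qquad Hu=|u_t|+|D^2u|.
$$
If $Q_{\tau r}(z')\subset Q_r(z)$, enlarging the domain of integration gives
$$
\max\big\{\operatorname{osc}_{z',\tau r}f,\ |(f)_{z',\tau r}-(f)_{z,r}|\big\}\le \tau^{-(n+2)/2}\operatorname{osc}_{z,r}f. \tag{3}
$$
The ordinary Poincaré inequality on $Q_1\subset\mathbb R^{n+1}$ rescales to
$$
\operatorname{osc}_r v\le Cr[Dv]_r+Cr^2[v_t]_r. \tag{4}
$$
All cutoff functions take values in $[0,1]$.

## 2. A Caccioppoli inequality

**Lemma 2.** *A weak solution has $D^2v\in L^2_{\rm loc}(\Omega)$, and for $Q_r\Subset\Omega$,*
$$
r[Hv]_{r/2}\le C\operatorname{osc}_r Dv.
$$

*Proof.* Translate the centre to the origin. Replacing $v$ by $r^{-1}v(rx,r^2t)$ and $\psi$ by $r^{-2}\psi(r\,\cdot)$ preserves (1) and (2), so we may take $r=1$. Let $M=(Dv)_1$ and set
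$$
u=v-Mx,\qquad K=\|Du\|_{L^2(Q_1)},\qquad b=D^2\psi(v)u_t,
$$
$$
G(\xi)=F(M+\xi)-F(M)-DF(M)\cdot\xi.
$$
Then $0\le G(\xi)\le\Lambda|\xi|^2$ and $|DG(\xi)|\le\Lambda|\xi|$. By the chain rule and density, (2) gives
$$
\int b\cdot\varphi+DG(Du)\cdot D\varphi=0 \tag{5}
$$
for every $\varphi$ compactly supported in $Q_1$ with $\varphi,D\varphi\in L^2$.

*The time derivative.* Take a cutoff $\eta\in C_c^\infty(Q_1)$ equal to $1$ on $Q_{3/4}$. For small $h>0$ write $\delta w=(w(x,t)-w(x,t-h))/h$. Convexity gives
$$
DG(Du)\cdot\delta Du\ge\delta\big(G(Du)\big).
$$
Hence (5) with $\varphi=\eta^2\delta u$ yields
$$
\int\eta^2\,b\cdot\delta u\le-\int\eta^2\,\delta\big(G(Du)\big)+C\int\eta\,|\delta u|\,|Du|.
$$
In the first term on the right, move the difference quotient onto $\eta^2$. Let $h\to0$. Since $\delta u\to u_t$ in $L^2_{\rm loc}$,
$$
\lambda\|\eta u_t\|_{L^2}^2\le\int(\eta^2)_t\,G(Du)+C\int\eta|u_t||Du|\le CK^2+CK\|\eta u_t\|_{L^2}.
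$$
Thus $u_t$, and therefore $b$, has norm at most $CK$ in $L^2(Q_{3/4})$.

*The second derivatives.* Take a cutoff $\zeta\in C_c^\infty(Q_{3/4})$ equal to $1$ on $Q_{1/2}$. Write $\delta_hw=(w(x+he_k,t)-w(x,t))/h$ and $Y=\|\zeta\,\delta_hDu\|_{L^2}$. For small $h$, the function $\varphi=\delta_{-h}(\zeta^2\delta_hu)$ is supported in $Q_{3/4}$, and
$$
\|\varphi\|_{L^2}\le\|D(\zeta^2\delta_hu)\|_{L^2}\le Y+CK.
$$
By (1) and (5),
$$
\lambda Y^2-CKY\le\int\delta_h\big(DG(Du)\big)\cdot D(\zeta^2\delta_hu)=\int b\cdot\varphi\le CK(Y+K).
$$
So $Y\le CK$ uniformly in $h$ and $k$, which gives $\|D^2u\|_{L^2(Q_{1/2})}\le CK$. Since $Hu=Hv$, the lemma follows. ∎

## 3. A linear estimate with an $L^1$ error

Let $\mathcal A$ and $\mathcal B$ be constant symmetric operators on $\mathbb R^m$ and $\mathbb R^{m\times n}$ respectively, with eigenvalues in $[\lambda,\Lambda]$. Set
$$
Lu=\mathcal Au_t-\operatorname{div}(\mathcal B Du).
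$$

**Lemma 3.** *If $u,Du,D^2u,u_t\in L^2(Q_r)$ and $0<\tau\le\frac12$, then*
$$
\operatorname{osc}_{\tau r}Du\le C\tau\, r[D^2u]_r+C_\tau\, r\,(|Lu|)_r .
$$

*Proof.* By scaling, take $Q_r=Q_1(0)$. Put $f=Lu$. For $0<\sigma\le\frac14$, let $u^\sigma$ be the standard mollification of $u$ at scale $\sigma$ **in $x$ only**. On $Q_{3/4}$ we have $Lu^\sigma=f^\sigma$. The usual properties of mollifiers, applied on each time slice, give
$$
\|Du-Du^\sigma\|_{L^2(Q_{3/4})}\le\sigma\|D^2u\|_{L^2(Q_1)},\qquad \|D^2u^\sigma\|_{L^2(Q_{3/4})}\le\|D^2u\|_{L^2(Q_1)}, \tag{6}
$$
$$
\int_{-1}^1\sup_{B_{3/4}}|D^kf^\sigma(\cdot,t)|\,dt\le C_\sigma\|f\|_{L^1(Q_1)}\qquad(0\le k\le n+3). \tag{7}
$$

Let $w$ be any spatial derivative of $u^\sigma$, so that $w,Dw,D^2w,w_t\in L^2(Q_{3/4})$. Let $\frac12\le\rho<R\le\frac34$, and take a cutoff $\eta\in C_c^\infty(Q_R)$ equal to $1$ on $Q_\rho$. Multiply $Lw$ by $2\eta^2w$ and integrate in $x$. The symmetry of $\mathcal A$ and Young's inequality give, for almost every $|t|<R^2$,
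$$
\frac d{dt}\int\eta^2\mathcal Aw\cdot w\,dx+\lambda\int\eta^2|Dw|^2dx\le C_{\rho,R}\int_{B_R}|w|^2dx+2\|\eta w\|_{L^2(B_R)}\|Lw\|_{L^2(B_R)}.
$$
Integrate in time and absorb the finite quantity $\sup_t\|\eta w\|_{L^2(B_R)}$ into the left side. We obtain the energy inequality
$$
\sup_{|t|<\rho^2}\|w\|_{L^2(B_\rho)}+\|Dw\|_{L^2(Q_\rho)}\le C_{\rho,R}\Big(\|w\|_{L^2(Q_R)}+\int_{-R^2}^{R^2}\|Lw\|_{L^2(B_R)}\,dt\Big).
$$

Apply this in turn to the spatial derivatives of $u^\sigma$ of orders $2,3,\dots,n+3$, with radii decreasing from $\frac34$ to $\frac12$ in equal steps. The bound on $Dw$ at each step controls the first term on the right at the next. By (6) and (7),
$$
\sup_{|t|<1/4}\|D^2u^\sigma(\cdot,t)\|_{W^{n+1,2}(B_{1/2})}\le X:=C\|D^2u\|_{L^2(Q_1)}+C_\sigma\|f\|_{L^1(Q_1)}.
$$
Sobolev's inequality in $x$ now gives $|D^2u^\sigma|+|D^3u^\sigma|\le CX$ on $Q_{1/2}$. Differentiating $Lu^\sigma=f^\sigma$ in $x$ then gives $|\partial_tDu^\sigma|\le CX+C|Df^\sigma|$ there. Integrate first in space and then in time, using (7). For $(x,t)\in Q_\tau$ we get
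$$
|Du^\sigma(x,t)-Du^\sigma(0,0)|\le C(\tau+\tau^2)X+C_\sigma\|f\|_{L^1(Q_1)}.
$$
Together with (6), this shows
$$
\operatorname{osc}_\tau Du\le C\big(\tau+\sigma\tau^{-(n+2)/2}\big)\|D^2u\|_{L^2(Q_1)}+C_\sigma\|f\|_{L^1(Q_1)}.
$$
Choose $\sigma=\tau^{(n+4)/2}$, which is less than $\frac14$. ∎

## 4. Proof of Theorem 1

Put $J=(v,Dv)$ and $E(z,r)=\operatorname{osc}_{z,r}J$. Call $z\in\Omega$ *good* if there are radii $r_j\to0$ along which $E(z,r_j)\to0$ and $(J)_{z,r_j}$ stays bounded. Let $\Sigma$ be the set of points that are not good.

### Step 1. A decay inequality

The coefficient map $a(w,M)=(D^2\psi(w),D^2F(M))$ is bounded and continuous. Fix $Q_r\Subset\Omega$. Let $L$ be the operator with coefficients $(\mathcal A,\mathcal B)=a((J)_r)$, and put
$$
\omega(r)=\big[a(J)-a((J)_r)\big]_r.
$$
By Lemma 2 and the chain rule, (2) holds almost everywhere in the form
$$
\sum_k\psi_{w^iw^k}(v)\,v^k_t=\sum_{j,k,l}F_{M^i_jM^k_l}(Dv)\,v^k_{x_jx_l}\qquad(1\le i\le m).
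$$
Hence $|Lv|\le C|a(J)-a((J)_r)|\,Hv$. Cauchy–Schwarz and Lemma 2 give
$$
r(|Lv|)_{r/2}\le C\omega(r)E(r).
$$

Let $0<\tau\le\frac14$. Lemma 3 on $Q_{r/2}$, followed by Lemma 2, gives
$$
\operatorname{osc}_{\tau r}Dv\le\big(C\tau+C_\tau\omega(r)\big)E(r).
$$
By (3), (4) and Lemma 2, we also have $\operatorname{osc}_{\tau r}v\le C_\tau\operatorname{osc}_{r/2}v\le C_\tau r[Dv]_r$. Adding these,
$$
E(\tau r)\le\big(C_0\tau+C_1\omega(r)\big)E(r)+C_1r[Dv]_r, \tag{8}
$$
where $C_0=C_0(n,m,\lambda,\Lambda)$ and $C_1$ depends also on $\tau$.

### Step 2. Hölder continuity near a good point

Let $z_0$ be good, with $|(J)_{z_0,r_j}|<N$ for all $j$. Fix $\alpha\in(0,1)$, and then $\tau\le\frac14$ with $C_0\tau\le\frac13\tau^\alpha$.

Since $a$ is bounded and continuous, for every $\kappa>0$ there is $K_\kappa$ such that
$$
|a(p)-a(q)|\le\kappa+K_\kappa|p-q|\qquad\text{for all $p$ and all }|q|\le N+1.
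$$
Thus $\omega(r)\le\kappa+K_\kappa E(r)$ whenever $|(J)_r|\le N+1$. Choosing first $\kappa$ and then $\varepsilon\in(0,1)$ small, we ensure that
$$
|(J)_r|\le N+1\quad\text{and}\quad E(r)\le\varepsilon \tag{9}
$$
imply $C_1\omega(r)\le\frac13\tau^\alpha$. They also imply $[Dv]_r\le N+2$. So under (9), inequality (8) becomes
$$
E(\tau r)\le\tfrac23\tau^\alpha E(r)+C_1(N+2)r. \tag{10}
$$

Decrease $\varepsilon$ so that $\tau^{-(n+2)/2}\varepsilon\le1-\tau^\alpha$. Choose $R=r_j$ so small that
$$
Q_R(z_0)\Subset\Omega,\qquad E(z_0,R)<\varepsilon,\qquad C_1(N+2)R\le\tfrac13\tau^\alpha\varepsilon.
$$
By continuity in the centre, $z_0$ has a neighbourhood $V$ in which $Q_R(z)\Subset\Omega$, $E(z,R)<\varepsilon$ and $|(J)_{z,R}|<N$. We claim that
$$
E(z,\tau^kR)\le\varepsilon\tau^{k\alpha}\qquad(z\in V,\ k\ge0). \tag{11}
$$
This holds for $k=0$. If it holds up to $k$, then (3) gives
$$
|(J)_{z,\tau^kR}|\le N+\tau^{-(n+2)/2}\varepsilon\sum_{i<k}\tau^{i\alpha}\le N+1.
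$$
So (9) holds at radius $\tau^kR$, and (10) gives
$$
E(z,\tau^{k+1}R)\le\tfrac23\varepsilon\tau^{(k+1)\alpha}+\tfrac13\varepsilon\tau^{\alpha+k}\le\varepsilon\tau^{(k+1)\alpha}.
$$
This proves (11).

We finish with Campanato's argument. By (11) and (3), $E(z,r)=O(r^\alpha)$ uniformly for $z\in V$ and $r\le R$. Summing (3) over dyadic radii shows that $(J)_{z,r}$ converges as $r\to0$ to a limit $J^*(z)$, with uniform error $O(r^\alpha)$. The means also converge to $J$ in $L^1_{\rm loc}$, so $J^*=J$ almost everywhere in $V$. If $z,z'\in V$ and $r=d(z,z')\le R/2$, then $Q_r(z')\subset Q_{2r}(z)$, and (3) gives
$$
|J^*(z)-J^*(z')|\le|(J)_{z,2r}-(J)_{z',r}|+O(r^\alpha)=O(r^\alpha).
$$
Thus $J$ is $\alpha$-Hölder continuous near $z_0$. Every point of $V$ is good, so $\Sigma$ is relatively closed. This proves assertion 1.

### Step 3. The size of $\Sigma$

Let $g=|Dv|+Hv$, which lies in $L^2_{\rm loc}(\Omega)$ by Lemma 2. Lemma 3 with $\tau=\frac12$ and $L=\lambda(\partial_t-\Delta)$, together with (4), gives
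$$
E(z,r/2)\le Cr[g]_{z,r}\qquad(r\le1,\ Q_r(z)\Subset\Omega). \tag{12}
$$
Fix $s>n$ and let
$$
S=\Big\{z\in\Omega:\ \limsup_{r\to0}\ r^{-s}\int_{Q_r(z)}g^2=\infty\Big\}.
$$
If $z\notin S$, then (12) gives $E(z,r)=O(r^{(s-n)/2})$. This is summable over dyadic radii, so by (3) the means of $J$ are bounded along those radii. Hence $z$ is good, and $\Sigma\subset S$.

Let $W\Subset\Omega$ be open and let $k\ge1$. Each point of $S\cap W$ is the centre of a cylinder $Q_r\subset W$ with $r<1/k$ and $\int_{Q_r}g^2\ge kr^s$. Vitali's lemma for the metric $d$ selects countably many disjoint such cylinders $Q_{r_i}$ for which the $Q_{5r_i}$ cover $S\cap W$. Then
$$
\sum_i(5r_i)^s\le\frac{5^s}{k}\int_Wg^2.
$$
Letting $k\to\infty$ and exhausting $\Omega$ gives $\mathcal P^s(S)=0$, so $\mathcal P^s(\Sigma)=0$. The case $s=n+2$ shows that $\Sigma$ has Lebesgue measure zero. ∎

## 5. Complement: dimension strictly below $n$

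This section is not needed for Theorem 1. It uses one further result, the parabolic form of Gehring's lemma [7, Proposition 1.3]:

> There is $\theta=\theta(n)>0$ with the following property. Let $Q$ be a cylinder, and suppose that $0\le g\in L^2(Q)$ satisfies $[g]_r\le\theta[g]_{4r}+b\,(g)_{4r}$ for all $Q_{4r}\Subset Q$. Then $g\in L^p_{\rm loc}(Q)$ for some $p=p(n,b)>2$.

**Theorem 4.** *The set $\Sigma$ of Section 4 satisfies $\mathcal P^{n-\delta}(\Sigma)=0$ for some $\delta=\delta(n,m,\lambda,\Lambda)>0$.*

*Proof.* Let $u$ and $u^\sigma$ be as in the proof of Lemma 3. Join two points of $Q_{1/2}$ by moving in time to a level $t'$, then in space, then in time again. Averaging over $|t'|<\frac14$ shows that the values of $Du^\sigma$ at the two points differ by at most
$$
C\int_{-1/4}^{1/4}\sup_{B_{1/2}}\big(|\partial_tDu^\sigma|+|D^2u^\sigma|\big)\,dt\le C_\sigma\|Hu\|_{L^1(Q_1)}.
$$
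With (6), this gives $\operatorname{osc}_{1/2}Du\le C\sigma[Hu]_1+C_\sigma(Hu)_1$.

Rescale this inequality and combine it with Lemma 2. For $g=|Dv|+Hv$, $r\le1$ and $Q_{4r}\Subset\Omega$, we obtain
$$
[g]_r\le Cr^{-1}\operatorname{osc}_{2r}Dv+|(Dv)_{2r}|\le C\sigma[g]_{4r}+C_\sigma(g)_{4r}.
$$
Choose $\sigma$ with $C\sigma\le\theta$. Then $g\in L^p_{\rm loc}(\Omega)$ for some $p\in(2,3)$ depending only on $n,m,\lambda,\Lambda$.

Now repeat Step 3 with $g^p$ in place of $g^2$ and with $s>n+2-p$. Outside the corresponding set $S$, inequality (12) and Hölder's inequality give $E(z,r)=O(r^{(s+p-n-2)/p})$. The exponent is positive, so again $\Sigma\subset S$ and $\mathcal P^s(S)=0$. Take $\delta=(p-2)/2$ and $s=n-\delta$. ∎
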